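\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bA}{\bm{A}}\newcommand{\bB}{\bm{B}}\newcommand{\bE}{\bm{E}}
\newcommand{\bG}{\bm{G}}\newcommand{\bH}{\bm{H}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\bm{M}}\newcommand{\bP}{\bm{P}}\newcommand{\bS}{\bm{S}}
\newcommand{\bW}{\bm{W}}\newcommand{\bX}{\bm{X}}\newcommand{\bZ}{\bm{Z}}
\newcommand{\ba}{\bm{a}}\newcommand{\bb}{\bm{b}}\newcommand{\be}{\bm{e}}
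\newcommand{\bg}{\bm{g}}\newcommand{\bh}{\bm{h}}\newcommand{\br}{\bm{r}}
\newcommand{\bu}{\bm{u}}\newcommand{\bw}{\bm{w}}\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}\newcommand{\bz}{\bm{z}}
\newcommand{\bxi}{\bm{\xi}}\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\loss}{\mathscr{L}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\Filt}{\mathscr{F}}
\newcommand{\gf}{\bm{\mathscr{X}}^{\mathrm{gf}}}
\newcommand{\cont}{\mathcal{C}}

\title{Homogenization of SGD by moments:\\ {\Large A short proof of the high-dimensional equivalence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Paquette, Paquette, Adlam and Pennington that, on a high-dimensional $\ell^2$-regularized least squares problem, quadratic statistics of multi-pass stochastic gradient descent (SGD) agree with those of a diffusion, homogenized SGD. The proof expands the statistic along the Doob martingale of one iterate and applies one elementary moment inequality three times. It uses no Poisson embedding, stopping time, net of quadratics or bootstrap. It gives an explicit rate and does not need the off-diagonal resolvent hypothesis of the original theorem. The original statement requires corrections concerning the initialization, the learning rate schedule and the exponent. We show by examples that each one is forced.
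\end{abstract}

\section{Introduction}

Fitting a model to $n$ samples usually amounts to minimizing a finite sum,
\[
\min_{\bx\in\R^d} f(\bx)=\sum_{i=1}^n f_i(\bx),
\]
and the usual tool is stochastic gradient descent (SGD) \cite{RM}, run for several passes over the data. Classical diffusion approximations of SGD, such as \cite{LTE}, become accurate as the learning rate tends to zero. Paquette, Paquette, Adlam and Pennington \cite{PPAP} showed that for least squares, large dimension can play this role instead. At a fixed learning rate, quadratic statistics of SGD are close to those of a diffusion called \emph{homogenized SGD} (HSGD), and both are described by a Volterra equation.

Two difficulties make their proof long. First, the drift of one quadratic statistic involves other quadratics, so an infinite family has to be controlled at once. Second, one must show that no single sample ever carries much of the residual, which they do by a bootstrap. We remove both. The first disappears when the statistic is applied to the conditional expectation of the final iterate, which has no drift. The second disappears because the moments of the residual coordinates satisfy a closed linear inequality, to which Gronwall's lemma applies. The complete proof occupies Sections~\ref{sec:res}--\ref{sec:mart} and uses no result of \cite{PPAP}.

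Read literally, the main theorem of \cite{PPAP} is false. We prove it with the corrections listed in Section~\ref{sec:compare}, and we show in Section~\ref{sec:sharp} that none of them can be omitted. All references to \cite{PPAP} are to the arXiv version of May 2022; we have not compared it with the journal version.

\subsection{Formal problem setup}

Let $\bA\in\R^{n\times d}$ have rows $\ba_1^T,\dots,\ba_n^T$, let $\bb\in\R^n$, and fix $\delta\ge0$. The objective is
\[
f(\bx)=\loss(\bx)+\tfrac\delta2\|\bx\|^2,\qquad \loss(\bx)=\tfrac12\|\bA\bx-\bb\|^2,
\]
with Hessian $\bH=\bA^T\bA+\delta\bI$. The data and the initialization $\bx_0$ are deterministic; if they are random, condition on them. We fix a time horizon $T>0$ and a constant $C_0\ge1$. The assumptions are numbered as in \cite{PPAP}.

\begin{assumption}[Polynomially related]\label{a:poly}
For some $\alpha\in(0,1)$, $d^\alpha\le n\le d^{1/\alpha}$.
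\end{assumption}

\begin{assumption}[Normalization]\label{a:norm}
$\|\bA\|\le C_0$ and $\|\bb\|\le C_0$.
\end{assumption}

Write $R(z;\bM)=(z\bI-\bM)^{-1}$, and let $\cont$ be the contour of points at distance $1/2$ from $[0,1+\|\bA\|^2]$.

\begin{assumption}[Resolvent bounds]\label{a:res}
For some $\theta\in(0,\frac12)$, all $z\in\cont$ and all $i\le n$,
\[
\text{\rm(i)}\ \ |\be_i^TR(z;\bA\bA^T)\bb|\le n^{\theta-1/2},\qquad
\text{\rm(ii)}\ \ \bigl|\be_i^TR(z;\bA\bA^T)\be_i-\tfrac1n\tr R(z;\bA\bA^T)\bigr|\le n^{\theta-1/2}.
\]
\end{assumption}
\noindent In \cite{PPAP} the off-diagonal entries of $R(z;\bA\bA^T)$ are also assumed small. We do not need this.

\paragraph{Notation.} The norm $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_\infty$ is the largest absolute value of a coordinate. For a random scalar or vector $Y$, put $\|Y\|_{L^p}=(\E\|Y\|^p)^{1/p}$. The letter $C$ and the constants in $O(\cdot)$ may change from line to line. They depend only on $C_0,\delta,T$, the bound $\widehat\gamma$ below, and fixed exponents such as $p,\eta,D,\alpha$. An event holds \emph{with overwhelming probability} if for every $D>0$ it fails with probability at most $Cd^{-D}$.

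\subsection{Algorithmic setup}

Let $i_0,i_1,\dots$ be independent and uniform on $\{1,\dots,n\}$, and let $\Filt_k=\sigma(i_0,\dots,i_{k-1})$. The SGD iterates and their residuals are
\begin{equation}\label{eq:sgd}
\bx_{k+1}=\bx_k-\gamma_k\,r_{k,i_k}\,\ba_{i_k}-\tfrac{\gamma_k\delta}{n}\bx_k,\qquad \br_k=(r_{k,i})_{i\le n}=\bA\bx_k-\bb .
\end{equation}

\begin{assumption}[Learning rate]\label{a:lr}
$\gamma_k=\gamma(k/n)$ for a Borel function $\gamma:[0,\infty)\to[0,\widehat\gamma]$.
\end{assumption}

\begin{assumption}[Initialization]\label{a:init}
For all $z\in\cont$ and $i\le n$, $\;|\be_i^T\bA R(z;\bA^T\bA)\bx_0|\le n^{\theta-1/2}$.
\end{assumption}

Put $N=\lfloor nT\rfloor$. The size of the initialization and the discretization error of the schedule are
\[
\Lambda=1+\|\bx_0\|,\qquad \omega=\int_0^T\bigl|\gamma(s)-\gamma(\lfloor sn\rfloor/n)\bigr|\dif s .
\]
As $n\to\infty$, $\omega\to0$ if $\gamma$ is continuous. Moreover $\omega=O(n^{-h})$ if $\gamma$ is $h$-H\"older, and $\omega=O(1/n)$ if $\gamma$ has bounded variation.

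The mean $\bar\bx_k=\E\bx_k$ performs gradient descent with steps $\gamma_k/n$. Hence
\begin{equation}\label{eq:gd}
\bar\bx_k=\bP_{k,0}\bx_0+\frac1n\sum_{j<k}\gamma_j\bP_{k,j+1}\bA^T\bb,
\qquad\text{where}\qquad \bP_{k,j}=\prod_{l=j}^{k-1}\bigl(\bI-\tfrac{\gamma_l}{n}\bH\bigr).
\end{equation}
For $j\le k\le N$, the matrix $\bP_{k,j}$ is a polynomial in $\bA^T\bA$ with $\|\bP_{k,j}\|\le e^{\widehat\gamma T\|\bH\|}\le C$.

\subsection{Homogenized SGD}

Let $\bB$ be a standard Brownian motion in $\R^d$. HSGD is the solution of
\begin{equation}\label{eq:hsgd}
\dif\bX_t=-\gamma(t)\nabla f(\bX_t)\dif t+\bsig_t\dif\bB_t,\qquad
\bsig_t=\gamma(t)\sqrt{\tfrac2n\loss(\bX_t)\bA^T\bA},\qquad \bX_0=\bx_0 .
\end{equation}
The coefficients are globally Lipschitz in $\bX_t$, so there is a unique strong solution, and its moments are bounded on $[0,T]$. Removing the noise leaves gradient flow, run for time $\Gamma(t)=\int_0^t\gamma(s)\dif s$:
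\begin{equation}\label{eq:gf}
\gf_{\Gamma(t)}=\bE_{t,0}\bx_0+\int_0^t\gamma(s)\bE_{t,s}\bA^T\bb\dif s,
\qquad\text{where}\qquad \bE_{t,s}=e^{-(\Gamma(t)-\Gamma(s))\bH}.
\end{equation}

\subsection{Exact solvability of homogenized SGD}

For a real polynomial $\risk$ of degree at most two on $\R^d$, put $\|\risk\|_{H^2}=\|\nabla^2\risk\|+\|\nabla\risk(0)\|+|\risk(0)|$. Define
\begin{equation}\label{eq:K}
K(t,s;\bS)=\frac{\gamma(s)^2}{n}\tr\bigl(\bS\bA^T\bA\bE_{t,s}^2\bigr)=\frac{\gamma(s)^2}{n}\tr\bigl(\bA\bE_{t,s}\bS\bE_{t,s}\bA^T\bigr).
\end{equation}
The last trace is that of an $n\times n$ matrix, so $|K(t,s;\bS)|\le C\|\bS\|$ for $s\le t$. The first equation below therefore has a unique bounded solution $\Psi$ on $[0,T]$, and the second defines $\Omega$:
\begin{equation}\label{eq:volterra}
\Psi_t=\loss(\gf_{\Gamma(t)})+\int_0^tK(t,s;\nabla^2\loss)\Psi_s\dif s,\qquad
\Omega_t=\risk(\gf_{\Gamma(t)})+\int_0^tK(t,s;\nabla^2\risk)\Psi_s\dif s .
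\end{equation}

\begin{theorem}[Concentration of HSGD]\label{t:hsgd}
Suppose Assumptions~\ref{a:norm} and~\ref{a:lr} hold and $\|\risk\|_{H^2}\le C_0$. For all $\eta,D>0$, with probability at least $1-Cn^{-D}$,
\[
\sup_{t\le T}\bigl(|\loss(\bX_t)-\Psi_t|+|\risk(\bX_t)-\Omega_t|\bigr)\le\Lambda^2n^{\eta-1/2}.
\]
\end{theorem}

\subsection{Comparison between SGD and HSGD}\label{sec:compare}

\begin{assumption}[Quadratic statistics]\label{a:quad}
$\|\risk\|_{H^2}\le C_0$, and for some $\epsilon>0$, all $z,y\in\cont$ and all $i\le n$,
\[
\bigl|\be_i^T\bA\widehat\bS\bA^T\be_i-\tfrac1n\tr(\bA\widehat\bS\bA^T)\bigr|\le\|\nabla^2\risk\|\,n^{-\epsilon},
\]
where $\widehat\bS=\widehat\bS(z,y)=R(z)(\nabla^2\risk)R(y)+R(y)(\nabla^2\risk)R(z)$ and $R(z)=R(z;\bA^T\bA)$.
\end{assumption}

\begin{theorem}[Homogenized SGD and SGD]\label{t:main}
Suppose Assumptions~\ref{a:poly}--\ref{a:quad} hold, and let $\beta=\min\{\frac12-\theta,\epsilon\}$. For all $\eta,D>0$, with probability at least $1-Cd^{-D}$,
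\begin{equation}\label{eq:main}
\sup_{t\le T}\bigl|\risk(\bx_{\lfloor tn\rfloor})-\risk(\bX_t)\bigr|\le\Lambda^2\bigl(n^{\eta-\beta}+C\omega\bigr).
\end{equation}
In particular, if $\Lambda^2(n^{-\beta}+\omega)=O(n^{-h})$ for some $h>0$, then for every $\tilde\varepsilon\in(0,2\alpha h)$,
\begin{equation}\label{eq:printed}
\Pr\Bigl[\sup_{t\le T}\bigl|\risk(\bx_{\lfloor tn\rfloor})-\risk(\bX_t)\bigr|>d^{-\tilde\varepsilon/2}\Bigr]\le Cd^{-D}.
\end{equation}
Both bounds also hold for $\sup_{t\le T}\bigl(|\loss(\bx_{\lfloor tn\rfloor})-\Psi_t|+|\risk(\bx_{\lfloor tn\rfloor})-\Omega_t|\bigr)$.
\end{theorem}

These are the conclusions of \cite[Theorems 1.3 and 1.4]{PPAP}. Our statement corrects the printed one in four places.
\begin{enumerate}
\item \emph{The factor $\bA$ in Assumption~\ref{a:init}} is missing in \cite{PPAP}. The proof there needs it too, since it must bound the entries of $\bA\bx_0-\bb$. Without it the theorem fails (Example~\ref{e:row}(a)).
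\item \emph{The exponent $\tilde\varepsilon$} must be small in terms of $\theta$; the condition $n\ge d^{\tilde\varepsilon}$ is not enough. The rate $n^{\theta-1/2}$ is attained (Example~\ref{e:row}(b)).
\item \emph{The size of $\bx_0$} must be restricted (Example~\ref{e:norm}). The stopping time in \cite{PPAP} presupposes that $\|\bx_0\|$ is at most a small power of $n$, and \eqref{eq:printed} allows such growth.
\item \emph{Continuity of $\gamma$} does not give a polynomial rate (Example~\ref{e:rough}). The proof in \cite{PPAP} does not meet the term $\omega$ because it evaluates $\gamma$ at Poisson times instead of at $k/n$. If HSGD is run with the schedule $\gamma(\lfloor tn\rfloor/n)$ that SGD actually uses, then $\omega=0$ and no regularity is needed.
\end{enumerate}

We deduce Theorem~\ref{t:main} from an estimate with no delocalization hypothesis. It involves two deterministic numbers,
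\[
\rho=\max_{k\le N}\|\bA\bar\bx_k-\bb\|_\infty,\qquad
\kappa=\max\bigl|\be_i^T\bA\bP_{k,j}\bS\bP_{k,j}\bA^T\be_i-\tfrac1n\tr(\bA\bP_{k,j}\bS\bP_{k,j}\bA^T)\bigr|,
\]
where the second maximum is over $i\le n$, $j\le k\le N$ and $\bS\in\{\nabla^2\loss,\nabla^2\risk\}$.

\begin{theorem}[Concentration of SGD]\label{t:sgd}
Suppose Assumptions~\ref{a:norm} and~\ref{a:lr} hold and $\|\risk\|_{H^2}\le C_0$. For all $\eta,D>0$, with probability at least $1-Cn^{-D}$,
\[
\sup_{t\le T}\bigl(|\loss(\bx_{\lfloor tn\rfloor})-\Psi_t|+|\risk(\bx_{\lfloor tn\rfloor})-\Omega_t|\bigr)
\le C\Lambda^2\bigl(n^\eta(\rho+\kappa+n^{-1/2})+\omega\bigr).
\]
\end{theorem}

Proposition~\ref{p:necessary} shows that polynomial smallness of $\rho$ is also necessary for \eqref{eq:printed} to hold for all linear statistics. So, for bounded $\bx_0$ and H\"older $\gamma$, Theorems~\ref{t:hsgd} and~\ref{t:sgd} cover every problem for which the printed theorem is true, up to the value of $\tilde\varepsilon$.

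\subsection{Motivating applications}

Assumption~\ref{a:init} holds for $\bx_0=\bm0$. In the linear regression and random features applications of \cite{PPAP}, $\bx_0$ is independent of the data and has independent centered coordinates of subgaussian norm $O(d^{-1/2})$. Then $\Lambda$ is bounded with overwhelming probability. By \eqref{eq:gd}, $\bx_0$ enters $\rho$ only through the $n(N+1)$ linear forms $\ba_i^T\bP_{k,0}\bx_0$, each of subgaussian norm $O(d^{-1/2})$. By a union bound they are all at most $d^{\eta-1/2}$ with overwhelming probability. Theorem~\ref{t:sgd} therefore covers these initializations, and the first and third corrections cost nothing in those applications.

\subsection{Related work}

The Volterra equation for multi-pass SGD was derived in \cite{PLPP} for orthogonally invariant data. HSGD appears in \cite{PP}, and a discrete Volterra equation for large batches appears in \cite{LCPP}. We know of no proof of the comparison theorem for deterministic data other than that of \cite{PPAP}. It embeds SGD in Poisson time, builds a family of quadratics closed under the drift, and takes a net of that family. It then controls the martingales with two stopping times and a leave-one-out bootstrap.

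Collins-Woodfin and Paquette \cite{CWP} give a shorter argument for one-pass SGD. It keeps the closed family, the net and a stopping time, and, as they point out, its tail hypothesis excludes resampling from a fixed data set. Fan and Wang \cite{FW} treat multi-pass SGD for nonlinear models by dynamical mean-field theory, using moment bounds and a leave-one-out analysis. Their data have independent entries and $n$ is proportional to $d$.

Several of our ingredients are borrowed. From \cite{PLPP,PPAP} we take variation of constants as the source of the Volterra equation, the self-averaging of the diagonal entries in $\kappa$, and the insight that the residual must stay delocalized. Our treatment of HSGD is a moment version of \cite[Section 3.5]{PPAP}. Lemma~\ref{l:sampling} is a special case of the Burkholder--Rosenthal inequality \cite{Bur,Pin}, which we prove for completeness. Related moment methods are used for random matrix products and linear stochastic approximation in \cite{HNTW,DMNSSW}, and \cite{JPS} expands SGD around its mean to obtain a Volterra inequality for second moments. What we add is the closed inequality \eqref{eq:closed} for the residual coordinates, and its combination with the expansion \eqref{eq:step}.

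\paragraph{Organization.} Section~\ref{sec:res} bounds $\rho$ and $\kappa$. Section~\ref{sec:stat} expands the statistic under both processes and proves Theorem~\ref{t:hsgd}. Section~\ref{sec:main} proves Theorems~\ref{t:sgd} and~\ref{t:main}, using one error bound that is proved in Section~\ref{sec:mart}. Section~\ref{sec:sharp} contains the counterexamples and is not needed for the proof.

\section{Resolvents}\label{sec:res}

The resolvent hypotheses are used only to prove the following lemma.

\begin{lemma}\label{l:res}
Under Assumptions~\ref{a:norm}--\ref{a:quad}, $\rho\le Cn^{\theta-1/2}$ and $\kappa\le Cn^{-\beta}$.
\end{lemma}

\begin{proof}
For a polynomial $\varphi$ and $\bM\in\{\bA\bA^T,\bA^T\bA\}$, Cauchy's formula gives $\varphi(\bM)=\frac1{2\pi\mathrm i}\oint_\cont\varphi(z)R(z;\bM)\dif z$. The length of $\cont$ is at most $C$. The polynomials
\[
\varphi_{k,j}(z)=\prod_{l=j}^{k-1}\bigl(1-\tfrac{\gamma_l}{n}(z+\delta)\bigr),\qquad
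\chi_k(z)=\frac zn\sum_{j<k}\gamma_j\varphi_{k,j+1}(z)-1\qquad(j\le k\le N)
\]
are bounded by $C$ on $\cont$. By \eqref{eq:gd} and the identity $\bA\varphi(\bA^T\bA)=\varphi(\bA\bA^T)\bA$,
\begin{equation}\label{eq:meanres}
\bA\bar\bx_k-\bb=\bA\varphi_{k,0}(\bA^T\bA)\bx_0+\chi_k(\bA\bA^T)\bb .
\end{equation}
Integrating Assumptions~\ref{a:init} and~\ref{a:res}(i) against $\varphi_{k,0}$ and $\chi_k$ bounds $\rho$. For $\kappa$, write $\varphi=\varphi_{k,j}$. Then
\begin{align*}
\bA\bP_{k,j}(\nabla^2\loss)\bP_{k,j}\bA^T&=\frac1{2\pi\mathrm i}\oint_\cont z^2\varphi(z)^2R(z;\bA\bA^T)\dif z,\\
\bA\bP_{k,j}(\nabla^2\risk)\bP_{k,j}\bA^T&=\frac1{2(2\pi\mathrm i)^2}\oint_\cont\oint_\cont\varphi(z)\varphi(y)\,\bA\widehat\bS(z,y)\bA^T\dif z\dif y .
\end{align*}
Apply Assumption~\ref{a:res}(ii) to the first integrand and Assumption~\ref{a:quad} to the second.
\end{proof}

\section{SGD and HSGD under the statistic}\label{sec:stat}

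From here to the end of Section~\ref{sec:mart} we work under the hypotheses of Theorem~\ref{t:sgd}, except in the proof of Theorem~\ref{t:main}. We may assume $\|\bx_0\|\le C_0$ and drop the factor $\Lambda^2$. Indeed, divide $\bb$ and $\bx_0$ by $\Lambda$ and replace $\risk$ by $\Lambda^{-2}\risk(\Lambda\,\cdot)$. This divides both processes by $\Lambda$ and both $\Psi$ and $\Omega$ by $\Lambda^2$. It does not increase $\rho$, $\kappa$, $\omega$ or $\|\risk\|_{H^2}$.

Throughout, $p\ge2$, $q$ is either $\loss$ or $\risk$, and $\bS=\nabla^2q$. We write $\Omega^q$ for $\Psi$ or $\Omega$ accordingly. We use two elementary facts repeatedly. The first is the discrete Gronwall lemma: if $u_k\le a+\frac Cn\sum_{j<k}u_j$ for all $k\le N$, with $a\ge0$, then $u_k\le ae^{CT}$. The second is
\begin{equation}\label{eq:max}
\bigl\|\max_{i\le m}|Y_i|\bigr\|_{L^p}\le m^{1/p}\max_{i\le m}\|Y_i\|_{L^p}.
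\end{equation}

\subsection{SGD under the statistic}

Let $\bxi_j=\be_{i_j}-\frac1n\bm1$, where $\bm1$ is the all-ones vector. Then \eqref{eq:sgd} reads
\[
\bx_{j+1}=\bigl(\bI-\tfrac{\gamma_j}n\bH\bigr)\bx_j+\tfrac{\gamma_j}n\bA^T\bb-\gamma_j\bA^T\diag(\br_j)\bxi_j .
\]
Fix $k\le N$. The Doob martingale of $\bx_k$ is
\[
\bz_j=\E[\bx_k\mid\Filt_j]=\bP_{k,j}\bx_j+\frac1n\sum_{l=j}^{k-1}\gamma_l\bP_{k,l+1}\bA^T\bb,\qquad 0\le j\le k .
\]
It runs from $\bz_0=\bar\bx_k$ to $\bz_k=\bx_k$, and its increments are
\begin{equation}\label{eq:incr}
\bz_{j+1}-\bz_j=\bG_j\bxi_j,\qquad\text{where}\qquad\bG_j=-\gamma_j\bP_{k,j+1}\bA^T\diag(\br_j).
\end{equation}
The matrix $\bG_j$ and its average column $\bg_j=\frac1n\bG_j\bm1=-\frac{\gamma_j}n\bP_{k,j+1}\bA^T\br_j$ are $\Filt_j$-measurable, and
\begin{equation}\label{eq:G}
\|\bG_j\|\le C\|\br_j\|_\infty,\qquad\|\bG_j\|_F\le C\|\br_j\|,\qquad\|\bg_j\|\le\tfrac Cn\|\br_j\| .
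\end{equation}

Put $\by_j=\bz_j-\bg_j$, so that $\bz_j=\by_j+\bg_j$ and $\bz_{j+1}=\by_j+\bG_j\be_{i_j}$. Expanding $q$ around $\by_j$ gives the exact identity
\begin{equation}\label{eq:step}
q(\bz_{j+1})-q(\bz_j)=\bw_j^T\bxi_j+\tfrac1{2n}\tr(\bG_j^T\bS\bG_j)-\tfrac12\bg_j^T\bS\bg_j ,
\end{equation}
where $\bw_j\in\R^n$ is the $\Filt_j$-measurable vector with entries
\begin{equation}\label{eq:w}
w_{j,i}=\bigl(\bG_j^T\nabla q(\by_j)\bigr)_i+\tfrac12(\bG_j^T\bS\bG_j)_{ii}.
\end{equation}
The last term of \eqref{eq:step} is $O(n^{-2}\loss(\bx_j))$. By the definition of $\kappa$, the middle term equals
\[
\frac{\gamma_j^2}{2n}\sum_{i=1}^nr_{j,i}^2\,\bigl(\bA\bP_{k,j+1}\bS\bP_{k,j+1}\bA^T\bigr)_{ii}
=\frac1n\bigl(K_{k,j}(\bS)+O(\kappa)\bigr)\loss(\bx_j),
\]
where $K_{k,j}(\bS)=\frac{\gamma_j^2}n\tr(\bA\bP_{k,j+1}\bS\bP_{k,j+1}\bA^T)=O(1)$. Summing \eqref{eq:step} over $j<k$ gives a discrete Volterra equation,
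\begin{equation}\label{eq:dvolterra}
q(\bx_k)=q(\bar\bx_k)+\frac1n\sum_{j<k}K_{k,j}(\bS)\loss(\bx_j)+\mathcal E_k(q),
\end{equation}
whose error satisfies
\begin{equation}\label{eq:err}
|\mathcal E_k(q)|\le\Bigl|\sum_{j<k}\bw_j^T\bxi_j\Bigr|+C\bigl(\kappa+\tfrac1n\bigr)\max_{j\le N}\loss(\bx_j).
\end{equation}

\begin{proposition}[Error bound]\label{p:err}
Let $\mathcal E=\max_{k\le N}(|\mathcal E_k(\loss)|+|\mathcal E_k(\risk)|)$. Then $\|\mathcal E\|_{L^p}\le Cn^{2/p}(\rho+\kappa+\frac1n)$.
\end{proposition}
\noindent The proof is given in Section~\ref{sec:mart}.

\subsection{Concentration of homogenized SGD}

We use the Burkholder--Davis--Gundy inequality in the following form \cite[Section 4.6]{DZ}. For a progressively measurable matrix-valued process $\bM$, and with $C_p$ independent of the dimensions,
\begin{equation}\label{eq:bdg}
\Bigl\|\sup_{s\le u\le t}\Bigl\|\int_s^u\bM_v\dif\bB_v\Bigr\|\,\Bigr\|_{L^p}^2\le C_p\int_s^t\bigl\|\,\|\bM_v\|_F\bigr\|_{L^p}^2\dif v .
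\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:hsgd}]
Since $\tr(\bA^T\bA)\le n\|\bA\|^2$,
\[
\|\bsig_t\|\le Cn^{-1/2}(1+\|\bX_t\|),\qquad\|\bsig_t\|_F+\|\nabla f(\bX_t)\|\le C(1+\|\bX_t\|).
\]
By \eqref{eq:hsgd} and \eqref{eq:bdg}, $\|\bX_t\|_{L^p}^2\le C+C\int_0^t\|\bX_s\|_{L^p}^2\dif s$. Hence $\|\bX_t\|_{L^p}\le C$ on $[0,T]$. By \eqref{eq:bdg} again, the oscillation of $\bX$ on an interval of length $1/n$ is $O(n^{-1/2})$ in every $L^p$. As $\|\nabla q(\bx)\|\le C(1+\|\bx\|)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:osc}
\Bigl\|\sup_{t\le T,\ \lfloor tn\rfloor=k}|q(\bX_t)-q(\bX_{k/n})|\Bigr\|_{L^p}\le Cn^{-1/2}\qquad(k\le N).
\end{equation}

Fix $t\le T$, and for $s\le t$ let $\bZ_s=\bE_{t,s}\bX_s+\int_s^t\gamma(u)\bE_{t,u}\bA^T\bb\dif u$. This is the Doob martingale of $\bX_t$: it runs from $\gf_{\Gamma(t)}$ to $\bX_t$, and $\dif\bZ_s=\bE_{t,s}\bsig_s\dif\bB_s$. It\^o's formula for $q(\bZ_s)$ gives
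\begin{equation}\label{eq:ito}
q(\bX_t)=q(\gf_{\Gamma(t)})+\int_0^tK(t,s;\bS)\loss(\bX_s)\dif s+\int_0^t\nabla q(\bZ_s)^T\bE_{t,s}\bsig_s\dif\bB_s .
\end{equation}
The last integrand has norm at most $Cn^{-1/2}(1+\|\bX_s\|)^2$. So the last integral has mean zero and, by \eqref{eq:bdg}, is $O(n^{-1/2})$ in $L^p$. Taking expectations shows that $\E\loss(\bX_t)=\Psi_t$, by uniqueness, and then that $\E\risk(\bX_t)=\Omega_t$. In particular, by \eqref{eq:osc},
\begin{equation}\label{eq:reg}
|\Omega^q_t|\le C,\qquad\bigl|\Omega^q_t-\Omega^q_{\lfloor tn\rfloor/n}\bigr|\le Cn^{-1/2}\qquad(t\le T).
\end{equation}

Subtracting \eqref{eq:volterra} from \eqref{eq:ito},
\[
\|q(\bX_t)-\Omega^q_t\|_{L^p}\le C\int_0^t\|\loss(\bX_s)-\Psi_s\|_{L^p}\dif s+Cn^{-1/2}.
\]
By Gronwall's lemma the left side is $O(n^{-1/2})$ for $q=\loss$, and hence also for $q=\risk$. Now \eqref{eq:max}, \eqref{eq:osc} and \eqref{eq:reg} give $\|\sup_{t\le T}|q(\bX_t)-\Omega^q_t|\,\|_{L^p}\le Cn^{1/p-1/2}$. Apply Markov's inequality with $p\ge(D+1)/\eta$.
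\end{proof}

\section{Main technical argument}\label{sec:main}

We first check that the deterministic curves nearly solve \eqref{eq:dvolterra}.

\begin{lemma}[Discretization]\label{l:disc}
For $k\le N$,
\[
\Omega^q_{k/n}=q(\bar\bx_k)+\frac1n\sum_{j<k}K_{k,j}(\bS)\Psi_{j/n}+O(\omega+n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Put $t=k/n$. Since $\|\bI-\frac{\gamma_l}n\bH-e^{-\gamma_l\bH/n}\|\le Cn^{-2}$, telescoping gives $\|\bP_{k,j}-e^{-u\bH}\|\le C/n$, where $u=\frac1n\sum_{l=j}^{k-1}\gamma_l$. This $u$ is within $\omega$ of $\Gamma(t)-\Gamma(j/n)$, and $u\mapsto e^{-u\bH}$ is $\|\bH\|$-Lipschitz on $[0,\infty)$. Hence
\[
\|\bP_{k,0}-\bE_{t,0}\|+\sup_{s<t}\|\bP_{k,\lfloor sn\rfloor+1}-\bE_{t,s}\|\le C(\omega+\tfrac1n).
\]
Write the sum in \eqref{eq:gd} as an integral over $s\in[0,t)$ with $j=\lfloor sn\rfloor$, and compare it with \eqref{eq:gf}. Likewise compare $K_{k,j}$ with \eqref{eq:K}. Since $\int_0^t|\gamma(s)-\gamma_{\lfloor sn\rfloor}|\dif s\le\omega$, we obtain
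\[
\|\bar\bx_k-\gf_{\Gamma(t)}\|+\int_0^t\bigl|K_{k,\lfloor sn\rfloor}(\bS)-K(t,s;\bS)\bigr|\dif s\le C(\omega+\tfrac1n).
\]
Both $\bar\bx_k$ and $\gf_{\Gamma(t)}$ have norm at most $C$. Substitute into \eqref{eq:volterra} and use \eqref{eq:reg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sgd}]
Subtracting Lemma~\ref{l:disc} from \eqref{eq:dvolterra} gives, on every sample path and for all $k\le N$,
\[
|q(\bx_k)-\Omega^q_{k/n}|\le\frac Cn\sum_{j<k}|\loss(\bx_j)-\Psi_{j/n}|+\mathcal E+C(\omega+n^{-1/2}).
\]
By Gronwall's lemma the left side is at most $C(\mathcal E+\omega+n^{-1/2})$ for $q=\loss$, and hence also for $q=\risk$. By \eqref{eq:reg}, the same bound holds for $|q(\bx_{\lfloor tn\rfloor})-\Omega^q_t|$. Finally, Proposition~\ref{p:err} and Markov's inequality show that $\mathcal E\le n^\eta(\rho+\kappa+\frac1n)$ with probability at least $1-Cn^{2-\eta p}$. Take $p\ge(D+2)/\eta$.
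\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorems~\ref{t:hsgd} and~\ref{t:sgd} with $\eta/2$ and $D/\alpha$ in place of $\eta$ and $D$, and insert Lemma~\ref{l:res}. Since $n\ge d^\alpha$, with probability at least $1-Cd^{-D}$ both suprema in Theorem~\ref{t:main} are at most $C\Lambda^2(n^{\eta/2-\beta}+\omega)$. This gives \eqref{eq:main} for large $d$. Taking $\eta<h-\tilde\varepsilon/(2\alpha)$ gives \eqref{eq:printed} for large $d$. The remaining values of $d$ are covered by enlarging the constant in the probability bound.
\end{proof}

\section{Martingale errors}\label{sec:mart}

It remains to prove Proposition~\ref{p:err}. Every SGD quantity below takes finitely many values, so all moments are finite.

\subsection{A moment inequality}

\begin{lemma}[Sampling inequality]\label{l:sampling}
Let $k\le N$, and for $j<k$ let $\bW_j$ be an $\Filt_j$-measurable $m\times n$ matrix. With $C$ depending only on $p$ and $T$,
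\[
\E\Bigl\|\sum_{j<k}\bW_j\bxi_j\Bigr\|^p\le\frac Cn\sum_{j<k}\E\|\bW_j\|_F^p .
\]
\end{lemma}

\begin{proof}
The increment $\bh_j=\bW_j\bxi_j$ is a uniformly chosen column of $\bW_j$ minus the average column. So $\E[\bh_j\mid\Filt_j]=\bm0$, and for $s\ge2$,
\[
\E\bigl[\|\bh_j\|^s\mid\Filt_j\bigr]\le\frac{2^s}n\sum_{i=1}^n\|\bW_j\be_i\|^s\le\frac{2^s}n\|\bW_j\|_F^s .
\]
The Hessian of $\bu\mapsto\|\bu\|^p$ has norm at most $p(p-1)\|\bu\|^{p-2}$. By Taylor's formula,
\[
\|\bu+\bh\|^p\le\|\bu\|^p+p\|\bu\|^{p-2}\bu^T\bh+C\bigl(\|\bu\|^{p-2}\|\bh\|^2+\|\bh\|^p\bigr).
\]
Apply this to $\bu_j=\sum_{l<j}\bh_l$ and $\bh_j$, take expectations, and use $a^{p-2}b^2\le a^p+b^p$. This gives
\[
\E\|\bu_{j+1}\|^p\le\bigl(1+\tfrac Cn\bigr)\E\|\bu_j\|^p+\tfrac Cn\E\|\bW_j\|_F^p .
\]
Iterate, noting that $(1+C/n)^N\le e^{CT}$.
\end{proof}

\subsection{Delocalization of the residual}

\begin{lemma}\label{l:deloc}
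For all $k\le N$ and $i\le n$, $\;\|\bx_k\|_{L^p}\le C$ and $\|r_{k,i}\|_{L^p}\le C\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:incr}, $\bx_k=\bar\bx_k+\sum_{j<k}\bG_j\bxi_j$. Here $\|\bar\bx_k\|\le C$, and $\|\bG_j\|_F\le C(1+\|\bx_j\|)$ by \eqref{eq:G}. Lemma~\ref{l:sampling} gives $\E\|\bx_k\|^p\le C+\frac Cn\sum_{j<k}\E\|\bx_j\|^p$, and Gronwall's lemma proves the first bound.

For the second, put $m_k=\max_i\|r_{k,i}\|_{L^p}$ and write
\[
r_{k,i}=(\bA\bar\bx_k-\bb)_i+\sum_{j<k}\ba_i^T\bG_j\bxi_j,\qquad
\|\ba_i^T\bG_j\|_F^2=\gamma_j^2\sum_{l=1}^n\bigl(\bA\bP_{k,j+1}\bA^T\bigr)_{il}^2\,r_{j,l}^2 .
\]
The weights $(\bA\bP_{k,j+1}\bA^T)_{il}^2$ are deterministic, and their sum over $l$ is at most $\|\bA\bP_{k,j+1}\bA^T\|^2\le C$. So the triangle inequality in $L^{p/2}$ gives $\E\|\ba_i^T\bG_j\|_F^p\le Cm_j^p$. By Lemma~\ref{l:sampling},
\begin{equation}\label{eq:closed}
m_k^p\le2^p\rho^p+\frac Cn\sum_{j<k}m_j^p ,
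\end{equation}
and Gronwall's lemma gives $m_k\le C\rho$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:err}}

Fix $k\le N$. By \eqref{eq:w}, \eqref{eq:G} and the bound $\|\by_j\|\le C(1+\|\bx_j\|)$,
\[
\|\bw_j\|\le\|\bG_j\|\,\|\nabla q(\by_j)\|+\|\bG_j\|\,\|\bS\|\,\|\bG_j\|_F\le C\|\br_j\|_\infty(1+\|\bx_j\|).
\]
By Lemma~\ref{l:deloc} and \eqref{eq:max}, the $L^{2p}$ norms of the last two factors are at most $Cn^{1/(2p)}\rho$ and $C$. Hence $\|\bw_j\|_{L^p}\le Cn^{1/p}\rho$, and Lemma~\ref{l:sampling} gives
\[
\Bigl\|\sum_{j<k}\bw_j^T\bxi_j\Bigr\|_{L^p}\le Cn^{1/p}\rho .
\]
Lemma~\ref{l:deloc} and \eqref{eq:max} also give $\|\max_{j\le N}\loss(\bx_j)\|_{L^p}\le Cn^{1/p}$. So \eqref{eq:err} yields $\|\mathcal E_k(q)\|_{L^p}\le Cn^{1/p}(\rho+\kappa+\frac1n)$. Taking the maximum over $k$ costs one more factor $Cn^{1/p}$, by \eqref{eq:max}. \qed

\medskip\noindent This completes the proofs of Theorems~\ref{t:main} and~\ref{t:sgd}.

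\section{Sharpness of the hypotheses}\label{sec:sharp}

Write $\Delta=\sup_{t\le T}|\risk(\bx_{\lfloor tn\rfloor})-\risk(\bX_t)|$. HSGD has continuous paths, so
\begin{equation}\label{eq:jump}
\Delta\ge\tfrac12\max_{k<N}|\risk(\bx_{k+1})-\risk(\bx_k)| .
\end{equation}

\subsection{Counterexamples}

In each example $T=1$, $\delta>0$, $\bb=\bm0$, $\bA\bA^T=\bI$ and $n$ is large. Thus Assumption~\ref{a:res} holds, and so does the off-diagonal condition of \cite{PPAP}. Each statistic is linear or equal to $\|\cdot\|^2$, so Assumption~\ref{a:quad} holds for every $\epsilon$. The printed version of Assumption~\ref{a:init} is
\begin{equation}\label{eq:oldinit}
\max_{z\in\cont}\|R(z;\bA^T\bA)\bx_0\|_\infty\le n^{\theta-1/2}.
\end{equation}

\begin{example}[Starting on a sample]\label{e:row}
Let $d=n$, $\gamma\equiv1$, $\bx_0=\tau\ba_1$ with $\tau>0$, and $\risk(\bx)=\ba_1^T\bx$. Until sample $1$ is drawn, $\bx_k=(1-\delta/n)^k\bx_0$. When it is first drawn, $\risk$ drops by at least $\tau(1-\delta/n)^k$. By \eqref{eq:jump},
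\[
\Pr\bigl[\Delta\ge\tfrac14\tau e^{-\delta}\bigr]\ge1-e^{-1}.
\]

(a) Take $n$ a power of $2$, $\sqrt n\bA$ a Hadamard matrix, and $\tau=1$. The left side of \eqref{eq:oldinit} is at most $2n^{-1/2}$. So every printed hypothesis holds and $\|\bx_0\|=1$, yet $\Delta$ does not tend to zero.

(b) Take $\bA=\bI$ and $\tau=\frac12n^{\theta-1/2}$. Both \eqref{eq:oldinit} and Assumption~\ref{a:init} hold, and \eqref{eq:printed} fails for every $\tilde\varepsilon>1-2\theta$.
\end{example}

\begin{example}[A large initialization]\label{e:norm}
Let $d=n^3$, $\bA=[\,\bI_n\ \ \bm0\,]$, $\gamma\equiv1$ and $\risk=\|\cdot\|^2$. Let the first $n$ coordinates of $\bx_0$ be $0$ and the others $\frac12n^{-1/2}$. Both \eqref{eq:oldinit} and Assumption~\ref{a:init} hold. However, $\bx_1=(1-\delta/n)\bx_0$ and $\|\bx_0\|^2=(n^2-1)/4$. By \eqref{eq:jump}, $\Delta$ is at least of order $n$.
\end{example}

\begin{example}[A rough schedule]\label{e:rough}
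Let $d=n=2^m$, $\bA=\bI$, $\bx_0=n^{-1/2}\bm1$ and $\risk(\bx)=\bx_0^T\bx$. Both \eqref{eq:oldinit} and Assumption~\ref{a:init} hold. The schedule $\gamma(t)=\sum_{j\ge1}j^{-2}\sin^2(2^j\pi t)$ is bounded and continuous. The average of $\sin^2(2^j\pi k/n)$ over $k<n$ is $\frac12$ for $j<m$ and $0$ for $j\ge m$. Hence
\[
\Gamma(1)-\frac1n\sum_{k<n}\gamma_k=\frac12\sum_{j\ge m}j^{-2}\ge\frac1{2m}.
\]
The means $\E\risk(\bx_n)=\prod_{k<n}(1-(1+\delta)\gamma_k/n)$ and $\E\risk(\bX_1)=e^{-(1+\delta)\Gamma(1)}$ therefore differ by at least a constant times $1/\log n$. Both variables have bounded second moments, so \eqref{eq:printed} fails for every $\tilde\varepsilon>0$.
\end{example}

\subsection{Delocalization is necessary}

\begin{proposition}\label{p:necessary}
Suppose Assumptions~\ref{a:norm}, \ref{a:res}(i) and~\ref{a:lr} hold and $\|\bx_0\|\le C_0$. Suppose $\gamma$ is continuous and not identically zero on $[0,T]$. There are $c_1,C_1>0$, independent of $n$ and $d$, with the following property. If $\rho\ge C_1\max\{n^{\theta-1/2},n^{-1/4}\}$, then for some $i$ the statistic $\risk(\bx)=\ba_i^T\bx$ satisfies
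\[
\Pr[\Delta\ge c_1\rho^4]\ge c_1n^{-3}.
\]
\end{proposition}

\begin{proof}
Here constants may depend on $\gamma$, and $c$ denotes a small positive constant. Since $\rho\le C$, taking $C_1$ large forces $n$ to be large. Let $(k^*,i)$ attain the maximum defining $\rho$. By \eqref{eq:meanres}, $\rho\le C\|\ba_i\|+Cn^{\theta-1/2}$, so $\|\ba_i\|\ge c\rho$.

Fix a small $c_2>0$. Among the indices $k<N$ with $\gamma_k\ge c_2\rho$, which exist by continuity, choose one nearest to $k^*$. Since $\|\bar\bx_{j+1}-\bar\bx_j\|\le C\gamma_j/n$,
\[
|\E r_{k,i}|\ge\rho-Cc_2\rho-C/n\ge\rho/2 .
\]
On the event $\{i_k=i\}$ we have $\risk(\bx_k)-\risk(\bx_{k+1})=V$, where $V=\gamma_k(\|\ba_i\|^2r_{k,i}+\frac\delta n\ba_i^T\bx_k)$. This event has probability $1/n$ and is independent of $V$. The bounds above give $\E|V|\ge c\rho^4-C/n\ge\frac c2\rho^4$, and Lemma~\ref{l:deloc} gives $\E V^2\le C$. By the Paley--Zygmund inequality,
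\[
\Pr\bigl[|V|\ge\tfrac12\E|V|\bigr]\ge\frac{(\E|V|)^2}{4\,\E V^2}\ge c\rho^8\ge cn^{-2}.
\]
The claim follows from \eqref{eq:jump}.
\end{proof}

A probability of order $n^{-3}$ is too large for \eqref{eq:printed}. Under Assumption~\ref{a:poly}, if \eqref{eq:printed} holds uniformly over linear statistics of bounded norm, then $\rho$ must be polynomially small.

\end{document}
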